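\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\AC}{\mathrm{AC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Separation of AC$^0[\oplus]$ Formulas and Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rossman and Srinivasan proved that, for depths $d$ up to order $\frac{\log n}{\log\log n}$, some polynomial-size monotone circuits of depth $d$ can be simulated by depth-$d$ $\AC^0[\oplus]$ formulas only at size $n^{\Omega(d)}$. They also stated a super-polynomial separation for all $\omega(1)\le d\le o(\log n)$. We give a short, self-contained proof of both results. As in the original, the hard functions are Approximate Majorities.
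\medskip

\textbf{Formula lower bound.}
For every $L\ge1$, a formula of depth $d$ and size $s$ has a probabilistic polynomial of degree $4(40L)^{d-1}s^{1/L}$. With the bound in this form, the induction on depth telescopes and needs no optimization.
\medskip

\textbf{Circuit upper bound.}
The main simplification is a new circuit, made of layers of NOR gates in which each wire is present independently with one fixed probability. The weight of a layer, given the one below it, is binomial with a mean that has an exact closed form. The analysis reduces to one application of Chebyshev's inequality and a geometric series.
\end{abstract}

\section{Introduction}

A circuit may use the value of a gate many times, while a formula has to recompute it. Whether this sharing can save more than a polynomial factor in size is the open problem NC$^1$ vs.\ P/poly. It is known that it can in the monotone setting, by the work of Karchmer and Wigderson~\cite{KW}.

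When the depth is bounded, the question has a sharp quantitative form. Unfolding a depth-$d$ circuit of size $s$ gives a depth-$d$ formula of size $s^{O(d)}$, and one asks whether the exponent must grow linearly with $d$. Rossman~\cite{Rossman} proved that it must over the $\AC^0$ basis of unbounded fan-in AND, OR and NOT gates. Rossman and Srinivasan~\cite{RS} then proved the same over the $\AC^0[\oplus]$ basis, which also has MOD$_2$ gates. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Rossman and Srinivasan~\cite{RS}]\label{thm:main}\
\begin{enumerate}[\normalfont(i)]
\item
Let $2\le d(n)\le 1+\frac{\log n}{2\log\log n}$. There are monotone $\AC^0$ circuits of depth $d$ and size $n^{O(1)}$ for which every equivalent $\AC^0[\oplus]$ formula of depth $d$ has size $n^{\Omega(d)}$. The implied constants are absolute.
\item
Let $\omega(1)\le d(n)\le o(\log n)$. Polynomial-size $\AC^0[\oplus]$ circuits of depth $d$ decide strictly more languages than polynomial-size $\AC^0[\oplus]$ formulas of depth $d$.
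\end{enumerate}
\end{theorem}

In~\cite{RS} the range in (i) is written as $d\le O(\frac{\log n}{\log\log n})$, where the hidden constant is chosen to ensure $n^{1/(2d-2)}\ge10\log n$. The range above is $n^{1/(2d-2)}\ge\log n$, which contains it. We also recover the two bounds for Approximate Majorities behind the theorem (Theorems~\ref{thm:lower} and~\ref{thm:upper}). Beyond linear algebra, the only outside facts we use are the inequalities of Markov and Chebyshev and the estimate $\binom{n}{\lfloor n/2\rfloor}\le2^n/\sqrt n$.

Later work on these functions has had other aims. The papers~\cite{LSSTV,LST} construct explicit \emph{formulas} for the related coin problem. Lecomte and Ramakrishnan~\cite{LR} give optimal constant-depth $\AC^0$ circuits for exact Majority, of size $\exp(O(n^{1/(d-1)}))$, whereas the separation needs size $\exp(O(n^{1/(2d-2)}))$. We know of no earlier simplification of~\cite{RS}. Our comparisons below are with its arXiv version.

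\subsection{Proof outline}

Put $A=n^{1/(2d-2)}$. Following~\cite{RS}, we show that every Approximate Majority needs depth-$d$ formulas of size $2^{\Omega(dA)}$, and that some Approximate Majority has a depth-$d$ circuit of size $dn\,2^{O(A)}$. Padding then gives Theorem~\ref{thm:main}.

\paragraph{Polynomials for formulas.}
The lower bound uses the method of Razborov~\cite{Razborov} and Smolensky~\cite{Smolensky87,Smolensky93}. It also uses the key idea of~\cite{RS}, which is to allow each subformula an error proportional to its size. Our only change is to the induction hypothesis. Reducing the error of a subformula of size $s_i$ to about $s_i/s$ multiplies its degree by $O(L(s/s_i)^{1/L})$, so a bound proportional to $s_i^{1/L}$ turns into one proportional to $s^{1/L}$.

\paragraph{Earlier circuits for Approximate Majority.}
Most of the length of~\cite{RS} is in the upper bound. It rests on the amplification method of Valiant~\cite{Valiant}, which O'Donnell and Wimmer~\cite{OW} and Amano~\cite{Amano} carried out in bounded depth. Gates are shared within layers, as in the work of Hoory, Magen and Pitassi~\cite{HMP}. Each gate samples a fixed number of inputs, so its acceptance probability has to be estimated from both sides, with second-order terms carried from layer to layer. The first layer, the middle layers and the top two layers have separate analyses. Each of these includes a Chernoff bound and a union bound over all inputs.

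\paragraph{A circuit with an exact recurrence.}
We keep the layered architecture and change the wiring. Take $k=\Theta(A)$, and let a NOR gate omit each wire from the layer below independently with probability $2^{-2k/n}$. If the layer below has $\frac n2(1+b)$ ones, then a layer of $2^{k-1}n$ such gates has, in expectation, \emph{exactly}
\[
  \tfrac n2\cdot2^{-kb}
\]
ones. The weights of the layers thus form a Markov chain, a viewpoint familiar from other random layered circuits (see, e.g.,~\cite{MMP}). Here the mean has a repelling fixed point at $n/2$, and each step multiplies a small $b$ by $-\Theta(k)$. This has three consequences.
\begin{itemize}
\item The fixed point is the threshold of Majority itself, so the input is a layer like any other.
\item We can give away a constant factor of the bias in every step, since this only changes $k$ by a constant factor. No second-order terms are needed.
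\item The noise in $b$ is of order $1/\sqrt n$ per layer, while the bias starts at that order and grows geometrically. Chebyshev's inequality therefore gives failure probabilities whose sum is small whatever the depth. We analyze one input at a time and fix the wiring once, at the end.
\end{itemize}

\section{Preliminaries}

Logarithms are to base $2$, and $|y|$ is the number of ones in a string $y$. The function $\Maj_n$ is $1$ on $x\in\{0,1\}^n$ exactly when $|x|>n/2$.

\begin{definition}
An \emph{$(\eps,n)$-Approximate Majority} is a Boolean function that differs from $\Maj_n$ on at most an $\eps$ fraction of $\{0,1\}^n$.
\end{definition}

Since $\binom{n}{\lfloor n/2\rfloor}\le2^n/\sqrt n$, a uniformly random $x\in\{0,1\}^n$ satisfies
\begin{equation}\label{eq:interval}
  \Pr\big[\,|x|\in I\,\big]\le\frac{\ell+1}{\sqrt n}\qquad\text{for every interval $I$ of length $\ell$.}
\end{equation}

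Size and depth count AND, OR and MOD$_2$ gates, and NOT gates are free. ``Depth $d$'' means depth at most $d$. The leaves of a formula are variables or constants, and we take every formula to have size at least $1$. Our lower bound also holds for the number of leaves, because a formula has at least as many leaves as gates once gates of fan-in $1$ are removed.

Polynomials are over $\F_2$ and are kept multilinear using $X_i^2=X_i$, which never increases the degree.

\section{Lower Bound}\label{sec:lower}

\begin{definition}
An \emph{$\eps$-error probabilistic polynomial of degree $D$} for $f$ is a random polynomial $\mathbf P$, always of degree at most $D$, with $\Pr[\mathbf P(x)\ne f(x)]\le\eps$ for each input $x$.
\end{definition}

The next two lemmas are classical, and we include their proofs for completeness.

\begin{lemma}[Razborov~\cite{Razborov}; see~\cite{KS} for (b)]\label{lem:basic}\
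\begin{enumerate}[\normalfont(a)]
\item AND, OR and MOD$_2$, of any fan-in, have $\frac1{16}$-error probabilistic polynomials of degree $4$.
\item If $f$ has a $\frac18$-error probabilistic polynomial of degree $D$, then for each integer $t\ge1$ it has a $2^{-t}$-error probabilistic polynomial of degree $2tD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) MOD$_2$ has degree $1$. For OR, take $1+\prod_{j=1}^4(1+\ell_j)$ with independent uniformly random linear forms $\ell_j$. This is $0$ at the origin, and at any other point it is $1$ with probability $15/16$. AND follows by De Morgan's law.

(b) Substitute $2t-1$ independent copies into the polynomial that computes $\Maj_{2t-1}$. The result is wrong only if some $t$ copies are wrong, which has probability at most $\binom{2t-1}{t}8^{-t}\le2^{-t}$.
\end{proof}

\begin{lemma}[Smolensky~\cite{Smolensky93}]\label{lem:smolensky}
A polynomial $P$ of degree at most $D$ differs from $\Maj_n$ on at least a $\frac12-\frac{D+1}{\sqrt n}$ fraction of inputs.
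\end{lemma}

\begin{proof}
A nonzero polynomial of degree less than $n/2$ is nonzero at some $x$ with $|x|<n/2$, namely the indicator vector of one of its monomials of least degree. By the substitution $X_i\mapsto1+X_i$, it is also nonzero at some $x$ with $|x|>n/2$.

Let $E$ be the set on which $P\ne\Maj_n$, and suppose that $|E|$ is less than the number of monomials of degree less than $n/2-D$. Then some nonzero $Q$ of degree less than $n/2-D$ vanishes on $E$. Now $QP$ vanishes whenever $|x|<n/2$, and $Q(1+P)$ vanishes whenever $|x|>n/2$. Both have degree less than $n/2$, so both are zero. Their sum is $Q$, a contradiction. Hence $|E|/2^n\ge\Pr[\,|x|<n/2-D\,]$, and this is at least $\frac12-\frac{D+1}{\sqrt n}$ by~\eqref{eq:interval}.
\end{proof}

We now approximate formulas.

\begin{lemma}\label{lem:formula}
For every real $L\ge1$, an $\AC^0[\oplus]$ formula of depth $d$ and size $s$ has a $\frac18$-error probabilistic polynomial of degree $4(40L)^{d-1}s^{1/L}$.
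\end{lemma}

\begin{proof}
We use induction on $d$. A NOT gate adds $1$ to a polynomial and can be ignored. The inputs of the top gate are leaves, which are computed exactly in degree at most $1$, and subformulas $F_1,\dots,F_m$ of depth $d-1$ whose sizes satisfy $\sum_is_i\le s$. When $d=1$ there are only leaves.

Let $t_i=\lceil\log(16s/s_i)\rceil$ and $u_i=(s/s_i)^{1/L}\ge1$. Since $\log u\le5(u-1)$ for $u\ge1$, we have $t_i\le5+L\log u_i\le5Lu_i$. By induction and Lemma~\ref{lem:basic}(b), $F_i$ has an $\frac{s_i}{16s}$-error probabilistic polynomial of degree
\[
  10L\,(s/s_i)^{1/L}\cdot4(40L)^{d-2}s_i^{1/L}=(40L)^{d-1}s^{1/L}.
\]
Substitute these and the leaves into an independent degree-$4$ probabilistic polynomial for the top gate, given by Lemma~\ref{lem:basic}(a). The error is at most $\frac1{16}+\sum_i\frac{s_i}{16s}\le\frac18$.
\end{proof}

For $d\ge2$, the choice $L=1+\frac1d\log s$ gives the degree bound $O(1+\frac1d\log s)^{d-1}$ of~\cite{RS}. For the lower bound it is quicker to choose $L$ in terms of $n$.

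\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $A=n^{1/(2d-2)}\ge3200$. Every depth-$d$ $\AC^0[\oplus]$ formula for a $(\frac14,n)$-Approximate Majority has size $s\ge2^{(d-1)A/3200}$.
\end{theorem}

\begin{proof}
Put $L=A/3200$ and $D=4(40L)^{d-1}s^{1/L}$. By Lemma~\ref{lem:formula} and averaging, some polynomial of degree at most $D$ differs from the formula on at most $\frac18$ of the inputs, and so from $\Maj_n$ on at most $\frac38$ of them. Lemma~\ref{lem:smolensky} gives
\[
  A^{d-1}=\sqrt n\le8(D+1)\le40\,(40L)^{d-1}s^{1/L}\le(1600L)^{d-1}s^{1/L}=(A/2)^{d-1}s^{1/L}.
\]
Thus $s\ge2^{(d-1)L}$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Fix $n$ and an integer $k\ge1$. For a string $y$ \emph{of any length}, define its \emph{bias} $b(y)$ by
\[
  |y|=\tfrac n2\,(1+b(y)).
\]
A \emph{random gate} on $y$ is the NOR of a random subset of the bits of $y$, in which each position is omitted independently with probability $2^{-2k/n}$. The gate outputs $1$ exactly when all the ones of $y$ are omitted. Therefore
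\begin{equation}\label{eq:gate}
  \Pr[\text{a random gate on $y$ outputs }1]=2^{-2k|y|/n}=2^{-k}\cdot2^{-k\,b(y)}.
\end{equation}

The next lemma says that a layer of random gates reverses the sign of a small bias and amplifies it by a factor of $k/4$.

\begin{lemma}\label{lem:layer}
Let $0<\delta\le\frac14$ and $\sigma\in\{1,-1\}$, and suppose that $\sigma\,b(y)\ge4\delta/k$. Let $z$ be the string of outputs of $2^{k-1}n$ independent random gates on $y$. Then $-\sigma\,b(z)\ge\delta$, except with probability at most $3/(n\delta^2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gate}, $|z|$ is binomial with mean $\mu=\frac n2\,2^{-k\,b(y)}$. Convexity gives $2^{-4\delta}\le1-2\delta$ on $[0,\frac14]$, and hence also $2^{4\delta}\ge1+2\delta$. So there are two cases.
\begin{itemize}
\item If $\sigma=1$, then $\mu\le\frac n2(1-2\delta)$, and failure means $|z|>\frac n2(1-\delta)$.
\item If $\sigma=-1$, then $\mu\ge\frac n2(1+2\delta)$, and failure means $|z|<\frac n2(1+\delta)$.
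\end{itemize}
A binomial variable increases stochastically with its success probability, so in both cases failure is most likely when $\mu=\frac n2(1-2\sigma\delta)$. The variance is then at most $\mu\le3n/4$, and failure requires a deviation from the mean of more than $\delta n/2$. Chebyshev's inequality gives the bound.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $0<\eps\le\frac1{16}$, $d\ge2$ and $A=n^{1/(2d-2)}\ge2\eps^{-3/2}$. Some $(4\eps,n)$-Approximate Majority has a monotone $\AC^0$ circuit of depth $d$ and size at most $dn\,2^{A\log(1/\eps)/\eps}$.
\end{theorem}

When $A\ge\log n$ we have $dn\le4^A$, so this includes the bound $\exp(O(A\log(1/\eps)/\eps))$ of~\cite{RS}. The theorem also applies at the larger depths needed for Theorem~\ref{thm:main}(ii).

\begin{proof}
Set
\[
  K=\Big(\frac{\sqrt n\,\log(1/\eps)}{4\eps}\Big)^{1/(d-1)},\qquad k=\lceil4K\rceil,\qquad\delta_i=\frac{\eps K^i}{\sqrt n}.
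\]
Then $A\le K\le A\log(1/\eps)/(4\eps)$ and $\delta_{d-1}=\frac14\log(1/\eps)$.

\paragraph{The circuit.}
Layer $0$ is the input. Each of layers $1,\dots,d-2$ has $2^{k-1}n$ gates, and layer $d-1$ has $2^k$ gates. All of these are independent random gates on the preceding layer. The output, layer $d$, is the NOR of all of layer $d-1$. The number of gates is at most $dn\,2^{k-1}\le dn\,2^{A\log(1/\eps)/\eps}$.

\paragraph{Amplification.}
Fix an input $x$ with $|b(x)|\ge\delta_0$. Let $\sigma$ be the sign of $b(x)$, and let $y_i$ be the string of values in layer $i$. For $0\le i\le d-2$, call layer $i$ \emph{good} if
\[
  (-1)^i\sigma\,b(y_i)\ge\delta_i.
\]
Layer $0$ is good. For $1\le i\le d-2$ we have $\delta_{i-1}\ge4\delta_i/k$, and also $\delta_i\le\delta_{d-1}/K\le\frac14$ because $K\ge A\ge\log(1/\eps)$. The wires into layer $i$ are independent of the earlier layers, so Lemma~\ref{lem:layer} applies whenever layer $i-1$ is good. The probability that some layer fails to be good is thus at most
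\[
  \sum_{i\ge1}\frac{3}{n\delta_i^2}=\frac{3}{\eps^2(K^2-1)}\le\frac{4}{\eps^2K^2}\le\eps.
\]

\paragraph{The output.}
Condition on a good layer $d-2$, and write $b=b(y_{d-2})$. Then $k|b|\ge4K\delta_{d-2}=\log(1/\eps)$. By~\eqref{eq:gate}, $|y_{d-1}|$ is binomial with mean $\mu=2^{-kb}$. If $b>0$, then $\Pr[\,|y_{d-1}|>0\,]\le\mu\le\eps$. If $b<0$, then $\Pr[\,|y_{d-1}|=0\,]\le e^{-\mu}\le e^{-1/\eps}\le\eps$. So, except with total probability $2\eps$, the output is $1$ if and only if $(-1)^d\sigma=1$. In other words, it is $\Maj_n(x)$ for even $d$ and $\neg\Maj_n(x)$ for odd $d$.

Now replace the NOR gates by OR gates in the odd layers and by AND gates in the even layers. By De Morgan's laws, this complements the values in the odd layers and preserves those in the even layers. The new circuit is monotone, and it outputs $\Maj_n(x)$ except with probability $2\eps$.

Finally, by~\eqref{eq:interval}, the fraction of inputs with $|b(x)|<\delta_0$ is at most $\eps+1/\sqrt n\le2\eps$. The expected fraction of inputs on which the circuit errs is therefore at most $4\eps$. Fix a wiring that achieves this. Any gates without inputs are constants and can be eliminated.
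\end{proof}

The separation now follows by padding.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
  m=\min\{n,\lceil\log n\rceil^{2d-2}\},\qquad A=m^{1/(2d-2)}=\min\{2^t,\lceil\log n\rceil\},\qquad\text{where }t=\frac{\log n}{2d-2}.
\]
In both parts $t\to\infty$, so $A\ge3200$ for large $n$. Theorem~\ref{thm:upper} with $\eps=\frac1{16}$ gives a $(\frac14,m)$-Approximate Majority with a monotone depth-$d$ circuit of size at most $dm\,2^{64A}=n^{O(1)}$. Let $f_n$ be this function applied to the first $m$ of $n$ variables. Given a depth-$d$ $\AC^0[\oplus]$ formula of size $s$ for $f_n$, set the other variables to $0$ and apply Theorem~\ref{thm:lower}. This gives
\[
  \frac{\log s}{\log n}\ge\frac{(d-1)A}{3200\log n}\ge\frac1{3200}\min\Big\{\frac{2^t}{2t},\ d-1\Big\}.
\]
In part (i) we have $A\ge\log n$, so the first inequality gives $s\ge n^{(d-1)/3200}$. In part (ii) both terms of the minimum tend to infinity, so $s=n^{\omega(1)}$. Since every formula is a circuit, the language defined by the functions $f_n$ shows that the inclusion is strict.
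\end{proof}

\section{Conclusion}

The circuit half of the separation comes down to the identity~\eqref{eq:gate}, which makes $n/2$ a repelling fixed point for the weight of a layer. That half does not involve parity gates, so it can be used unchanged in the extension to $\AC^0[\mathrm{MOD}_p]$ noted in~\cite{RS}. Like the original circuits, ours are obtained by the probabilistic method and are not explicit.

\end{document}
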